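# Negative derivations of quasihomogeneous isolated singularities: sharp criteria and minimal counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Granger and Schulze proved that a quasihomogeneous normal isolated complete intersection singularity (ICIS) of order at least 3 has no derivation of negative degree. We determine exactly which normal ICIS have one. In codimension $t$ they have multiplicity $2^t$ and embedding dimension $n\ge 3t$. ICIS counterexamples to Wahl's conjecture exist precisely when $t\ge2$ and $n\ge3t$. For arbitrary isolated singularities we replace the degree bound of Chen, Chen, Yau and Zuo by an optimal bound, linear in the largest weight. Finally, we construct Cohen–Macaulay counterexamples to Wahl's conjecture in dimension three, and others of every order at least 3.

## 1. Introduction

We work over $\mathbb C$. Let $P=\mathbb C[x_1,\dots,x_n]$ have integer weights $w_1\ge\dots\ge w_n>0$, and put $\mathfrak m=(x_1,\dots,x_n)$. Let $0\ne I\subset\mathfrak m^2$ be a homogeneous ideal, $A=P/I$ and $X=\operatorname{Spec}A$. We call $A$ a *graded isolated singularity* if $X\setminus\{0\}$ is smooth. Its *order* is the largest $b$ with $I\subset\mathfrak m^b$. It is an *ICIS* if $I$ is generated by a homogeneous regular sequence $g_1,\dots,g_t$. An ICIS is normal exactly when $n-t\ge2$.

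A *negative derivation* is a nonzero homogeneous derivation of $A$ of negative degree. A *regrading* of $A$ is a finitely generated positively graded algebra $A'$ with $\widehat{A'}\cong\widehat A$. Wahl [W2, Conj. 1.4] conjectured that every normal graded isolated singularity has a regrading without negative derivations.

### Previous results

The conjecture holds for hypersurfaces [Ka] and for surfaces [W1].

Granger and Schulze [GS] proved that a normal ICIS has no negative derivation if **all** its equations have order at least 3. They also proved the conjecture for ICIS with $n\le5$, and gave counterexamples with $t=2$ and $n\ge6$. These have dimension at least four, so dimension three remained open.

B. Chen, H. Chen, Yau and Zuo [CCYZ] treated arbitrary positive-dimensional isolated singularities with $m$ equations. They excluded negative derivations when all equations have degree greater than $(m-1+w_1)(w_1w_2)^{n-1}$. For pairwise coprime weights their bound is $(m-1+w_1)w_1w_2$.

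To our knowledge these are the best previous results of their kind in positive dimension. For Artinian algebras there are related degree bounds [CYZ, CY], and Yau's conjecture on Jacobian algebras was recently proved [CLYZ, Ma].

### New results

**Theorem A.** *Let $A=P/(g_1,\dots,g_t)$ be a normal graded ICIS, with $p_j=\deg g_j$. Write $x=(x_1,\dots,x_t)^{\mathsf T}$, $z=x_{t+1}$ and $y=(x_{t+2},\dots,x_n)$. The following are equivalent.*

*(a) $A$ has a negative derivation.*

*(b) $p_1+\dots+p_t<w_1+\dots+w_{t+1}$.*

*(c) The column of equations has the form*
$$g=M(y)\,x+h(y,z),$$
*where $M$ is a $t\times t$ matrix with $\det M\ne0$ and $\deg\det M<\deg z$.*

*If these conditions hold, then:*

1. *$n\ge3t$;*
2. *every nonzero linear combination of the $g_j$ has Hessian of rank at least $2t$ at the origin;*
3. *the tangent cone is a complete intersection of $t$ quadrics, so the multiplicity is $2^t$.*

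The equivalence of (a) and (b) is essentially in [GS, §3]. The normal form (c) and conclusions 1–3 are new.

The conclusions do not depend on the grading. Thus **one** equation of order at least 3 already excludes negative derivations for every positive grading. So does any multiplicity above the minimum $2^t$, whereas the hypothesis of [GS] forces multiplicity at least $3^t$.

**Theorem B.** *A normal ICIS of codimension $t$ and embedding dimension $n$ violating Wahl's conjecture exists if and only if $t\ge2$ and $n\ge3t$. In particular, the conjecture holds for all three-dimensional ICIS.*

The next theorem requires neither normality nor a complete intersection.

**Theorem C.** *Let $A=P/I$ be a graded isolated singularity. Suppose $I$ has homogeneous generators whose degrees take $r$ distinct values, the least being $p$. If $A$ has a nonzero derivation of degree $-k<0$, then*
$$p\le w_1+r(w_1-k).$$
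*In particular, if $r=1$ and the order is at least 3, there is no negative derivation.*

Since $r\le m$ and $w_1+m(w_1-1)\le(m-1+w_1)w_1$, this improves both bounds of [CCYZ]. Equality is attained for all $r\ge1$ and $w_1>k\ge1$ (see §4).

Our last two results show that the complete intersection hypothesis cannot be dropped, either from the threefold statement in Theorem B or from the theorem of Granger and Schulze.

**Theorem D.** *Give $x,y,z,u,v$ the weights $1,1,3,5,12$. The $2\times2$ minors of*
$$\begin{pmatrix}x&z&u^2-y^{10}\\ z-y^3&u&v\end{pmatrix}$$
*define a normal Cohen–Macaulay isolated threefold singularity in $\mathbb C^5$, every regrading of which has a negative derivation.*

By [Ka, W1], both the dimension and the embedding dimension of this counterexample are the smallest possible.

**Theorem E.** *For every $b\ge3$ there is a normal Cohen–Macaulay graded isolated singularity of order $b$ and dimension $3b-1$ in $\mathbb C^{8b}$, every regrading of which has a negative derivation.*

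## 2. Proof of Theorem A

Let $E=\sum w_ix_i\partial_i$ be the Euler derivation. We use Kersken's theorem ([Ke, (5.2)]; see [GS, Thm. 3.2]). It says that the module of derivations of a normal graded ICIS is generated by $E$ and the determinants
$$\delta_\nu=\begin{vmatrix}\partial_{\nu_0}&\cdots&\partial_{\nu_t}\\ \partial_{\nu_0}g_1&\cdots&\partial_{\nu_t}g_1\\ \vdots&&\vdots\\ \partial_{\nu_0}g_t&\cdots&\partial_{\nu_t}g_t\end{vmatrix},\qquad \nu_0<\dots<\nu_t .$$

**(a) ⇒ (b).** Some $\delta_\nu$ has negative degree, and $\deg\delta_\nu=\sum_j p_j-\sum_i w_{\nu_i}$.

**(b) ⇒ (c).** Order the equations so that $p_1\ge\dots\ge p_t$, and put
$$\sigma=\sum_{j=1}^t(p_j-w_j)<w_{t+1}.$$

*Step 1: $p_j>w_j$ for all $j$* (compare [GS, Lemma 2.4]). Suppose $p_j\le w_j$. Then $g_j,\dots,g_t$ lie in $\mathfrak m^2$ and involve only $x_{j+1},\dots,x_n$. So they vanish, together with their differentials, on the coordinate space of $x_1,\dots,x_j$. The remaining $j-1$ equations have a nonzero common zero in this $j$-dimensional space. That point is singular on $X$, a contradiction.

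*Step 2: $p_j>w_1$ for all $j$.* By Step 1, $p_1\le w_1+\sigma<2w_1$. Hence no $g_j$ contains a pure power of $x_1$, and $(1,0,\dots,0)\in X$. By smoothness, each $dg_j$ is nonzero at this point. So each $g_j$ contains a monomial divisible by $x_1$. This monomial lies in $\mathfrak m^2$, whence $p_j>w_1$.

*Step 3: the shape of the equations.* By Step 2 and (b),
$$p_j\le\sum_i p_i-(t-1)w_1<\sum_{i=1}^{t+1}w_i-(t-1)w_1\le w_t+w_{t+1}.$$
Thus no monomial of $g_j$ is divisible by $x_ax_b$ with $a\le t$ and $b\le t+1$. This gives $g=M(y)x+h(y,z)$, with $M(0)=0$ and $h_j\in\mathfrak m^2$.

*Step 4: the linear part of $M$.* Call it $M_1$. For $0\ne\xi\in\mathbb C^t$, the point $x=\xi$, $y=z=0$ lies on $X$. The differentials $dg_j$ there are the $t$ linear forms $M_1(y)\xi$, so these forms are independent. Therefore
$$\eta^{\mathsf T}M_1(y)\xi\ \text{ is a nonzero linear form for all }\eta,\xi\in\mathbb C^t\setminus\{0\}.\tag{1}$$
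In the terminology of [E], $M_1$ is 1-generic.

We recall why this implies $\det M_1\ne0$. Suppose the maximal rank of a value of $M_1$ is $\rho<t$. Choose bases in which such a value is $B=\operatorname{diag}(I_\rho,0)$. The leading $(\rho+1)$-minor of $B+sM_1(y)$ vanishes identically. Its coefficient of $s$ is the $(\rho+1,\rho+1)$ entry of $M_1(y)$, contradicting (1).

Hence $\det M\ne0$. It is homogeneous of degree $\sigma<\deg z$, which proves (c).

**(c) ⇒ (a).** Since $\deg\det M=\sigma$, condition (b) holds. Put
$$D=(\det M)\,\partial_z-\sum_{i=1}^t\bigl(\operatorname{adj}(M)\,\partial_zh\bigr)_i\,\partial_{x_i}.$$
Then $Dg=0$ and $\deg D=\sigma-w_{t+1}<0$. By Step 2, $\sigma<p_j$ for all $j$. So $Dz=\det M$ is nonzero in $A$.

**Conclusions 1–3.** By (1), the kernel of the linear map
$$\mathbb C^t\otimes\mathbb C^t\to\langle x_{t+2},\dots,x_n\rangle,\qquad \eta\otimes\xi\mapsto\eta^{\mathsf T}M_1(y)\xi,$$
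meets the cone of decomposable tensors only at $0$. This cone has dimension $2t-1$. Hence $n-t-1\ge2t-1$, which is conclusion 1.

For $\eta\ne0$, the quadratic part of $\eta^{\mathsf T}g$ is $\sum_{i\le t}\ell_i(y)x_i+q(y,z)$, and the $\ell_i$ are independent by (1). Take them as part of a coordinate system. The Hessian then contains an invertible $2t\times2t$ block $\begin{pmatrix}0&I\\ I&*\end{pmatrix}$, which gives conclusion 2.

By (1), the zero set of $M_1(y)x$ has codimension $t$ where $x\ne0$. The subspace $x=0$ also has codimension $t$. The quadratic parts of the $g_j$ degenerate to $M_1(y)x$ under rescaling of $x$. By semicontinuity they too define a cone of codimension $t$. They are therefore a regular sequence, and so generate the ideal of the tangent cone. This is conclusion 3. ∎

## 3. Regradings and the proof of Theorem B

The following criterion extends the idea of [GS, Prop. 3.1]. It requires information only in degree zero.

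**Lemma 1.** *Suppose that every degree-zero derivation of $A$ has the form $cE+\theta$, with $c\in\mathbb C$ and $\theta$ nilpotent on $\mathfrak m/\mathfrak m^2$. If $A$ has a negative derivation $D$ preserving $\mathfrak m$, then every regrading $A'$ has a negative derivation.*

*Proof.* Choose $N\ge2$ such that $D$ acts nontrivially on $A/\mathfrak m^N$. Let $\mathfrak g\subset\operatorname{End}(A/\mathfrak m^N)$ be the image of the Lie algebra of derivations of $\widehat A$ preserving the maximal ideal.

Decomposing derivations into homogeneous components shows that $\operatorname{ad}E$ is diagonalizable on $\mathfrak g$. Its $i$-eigenspace consists of the images of the degree-$i$ derivations of $A$ preserving $\mathfrak m$. The same holds for $A'$ and its Euler derivation $E'\in\mathfrak g$.

Let $\mathfrak h=\ker\operatorname{ad}E$, and put $c(\xi)=\operatorname{tr}\xi/\operatorname{tr}E$ for $\xi\in\mathfrak g$, with traces taken on $A/\mathfrak m^N$. For $\xi\in\mathfrak h$, the hypothesis shows that $\xi-c(\xi)E$ is nilpotent. It commutes with $E$, so
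$$\operatorname{ad}\xi\ \text{ and }\ c(\xi)\operatorname{ad}E\ \text{ have the same characteristic polynomial on }\mathfrak g.\tag{2}$$

Condition (2) is polynomial in $\xi$ and invariant under conjugation by $e^\eta$ for $\eta\in\mathfrak g$. The map $\mathfrak g\times\mathfrak h\to\mathfrak g$, $(\eta,\xi)\mapsto e^\eta\xi e^{-\eta}$, is a submersion at $(0,E)$, because $\mathfrak g=[\mathfrak g,E]+\mathfrak h$. Hence (2) holds on a nonempty open set, and therefore on all of $\mathfrak g$.

Now $c(E')>0$, and $\operatorname{ad}E$ has the negative eigenvalue $\deg D$. By (2), $\operatorname{ad}E'$ has a negative eigenvalue. ∎

*Proof of Theorem B.* The conjecture holds for $t=1$ by [Ka], and for $n<3t$ by Theorem A. In dimension three, $n=t+3<3t$ whenever $t\ge2$.

Now let $t\ge2$ and $n\ge3t$. Take variables $x_1,\dots,x_t$ of weight $2t+1$, a variable $z$ of weight $t+1$, and $y_1,\dots,y_{n-t-1}$ of weight 1. Generalizing [GS, Example 1.2], put
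$$g_j=\sum_{i=1}^t y_{i+j-1}x_i+h_j(y,z),\qquad j=1,\dots,t,$$
with $h_j$ general of degree $2t+2$.

The monomials $z^2$ and $y_i^{2t+2}$ have no common zero outside $L=\{y=z=0\}$. By Bertini's theorem, $X$ is smooth of codimension $t$ outside $L$. The matrix $(y_{i+j-1})$ satisfies (1), because a product of two nonzero polynomials in one variable is nonzero. Hence the $dg_j$ are also independent along $L\setminus\{0\}$.

So $X$ is a normal ICIS. It satisfies (b), since $t(2t+2)<t(2t+1)+t+1$, and thus has a negative derivation. The $\delta_\nu$ have coefficients in $\mathfrak m^t\subset\mathfrak m^2$. By Kersken's theorem, every derivation preserves $\mathfrak m$ and acts on $\mathfrak m/\mathfrak m^2$ as a multiple of $E$. Lemma 1 applies. ∎

## 4. Proof of Theorem C

We find a singular point as a rescaled limit of an orbit of the derivation. This device is used for Jacobian algebras in [CLYZ] and [Ma], and Step 2 adapts the chain-rule estimate of [CLYZ]. The triangular action on the equations in Step 1 is also exploited in [CYZ, CCYZ].

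Lift the given derivation to a derivation $D\ne0$ of $P$ of degree $-k$ with $D(I)\subset I$. It is locally nilpotent, so $\varphi=\exp(\tau D)$ is a $\mathbb C[\tau]$-algebra automorphism of $P[\tau]$. For $f\in P$ put $\nu(f)=\deg_\tau\varphi(f)$, with $\nu(0)=-\infty$. Define
$$\lambda=\min\{w_i/\nu(x_i):\nu(x_i)>0\}.$$
Since $k\,\nu(x_i)\le w_i$, we have $k\le\lambda\le w_1$. Checking on monomials gives
$$\lambda\nu(f)\le\deg f\qquad\text{for homogeneous }f\in P.\tag{3}$$

*Step 1: the equations.* Let $I_a$ be the ideal generated by those generators whose degrees are among the $a$ smallest values. We claim that every homogeneous $f\in I_a$ satisfies
$$\lambda\nu(f)\le\deg f-p+(a-1)(\lambda-k).\tag{4}$$
By (3) it suffices to treat a generator $f$. If $Df=0$, then $\nu(f)=0$ and (4) is clear. Otherwise $Df\in I$ has smaller degree than $f$, so $a\ge2$ and $Df\in I_{a-1}$. By induction,
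$$\lambda\nu(f)=\lambda+\lambda\nu(Df)\le\lambda+(\deg f-k)-p+(a-2)(\lambda-k),$$
which is (4).

*Step 2: their partial derivatives.* Differentiate $f=\varphi^{-1}(\varphi f)$ with respect to $x_j$ by the chain rule, and apply $\varphi$. This gives
$$\varphi(\partial_jf)=\sum_{i=1}^n\partial_i(\varphi f)\sum_{\ell=0}^{\nu(x_i)}\frac{(-\tau)^\ell}{\ell!}\,\varphi(\partial_jD^\ell x_i).$$
The factor $\partial_i(\varphi f)$ has $\tau$-degree at most $\nu(f)$. By (3), $\lambda$ times the $\tau$-degree of the $\ell$-th term of the inner sum is at most $w_i-w_j+\ell(\lambda-k)$.

We have $\ell(\lambda-k)\le w_1-k$. This is clear for $\ell=0$, and for $\ell\ge1$ it follows from $\ell\lambda\le w_i$. Hence
$$\lambda\nu(\partial_jf)\le\lambda\nu(f)+2w_1-k-w_j.\tag{5}$$

*Step 3: a singular point.* Suppose $p>w_1+r(w_1-k)$. By (4), (5) and $\lambda\le w_1$, inequality (3) is strict for every homogeneous $f\in I$ and for each of its first partial derivatives.

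For homogeneous $f\in P$, let $\pi(f)\in P$ be the coefficient of $\tau^{(\deg f)/\lambda}$ in $\varphi(f)$, taken to be zero if the exponent is not an integer. By (3), $\pi$ extends to a $\mathbb C$-algebra homomorphism $P\to P$. By the choice of $\lambda$, some $\pi(x_i)$ is nonzero. Choose $\zeta\in\mathbb C^n$ at which it does not vanish.

Then $f\mapsto\pi(f)(\zeta)$ is evaluation at a point $\xi\ne0$. All elements of $I$ and their first partial derivatives vanish at $\xi$. So $\xi\in X$ and $\dim T_\xi X=n>\dim X$, contradicting smoothness. This proves the bound.

Finally, let $r=1$. The bound gives $p<2w_1$, so $x_1$ occurs at most linearly in the equations. If the order is at least 3, then $I\subset(x_2,\dots,x_n)^2$, and $X$ is singular along the $x_1$-axis. This is a contradiction. ∎

**Sharpness.** Give $x_1,x_2$ weight $w_1$ and $y_1,y_2$ weight $w_1-k>0$. The ideal
$$I=(x_1y_2-x_2y_1)\,\mathfrak m^{r-1}$$
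defines a scheme smooth off the origin, and it is preserved by $y_1\partial_{x_1}+y_2\partial_{x_2}$. It is generated in $r$ degrees, the least being $w_1+r(w_1-k)$.

For $r>1$ this example has an embedded point. Normality does not change the rate of growth: the examples of §6 have $w_1=3$, $k=1$, $r\le b+1$ and $p=2b$, while the bound is at most $2b+5$.

## 5. Proof of Theorem D

Here and in §6 we use the theorem of Eagon and Northcott [EN]: if the maximal minors of an $m\times b$ matrix over $P$, with $m\ge b$, generate an ideal of height $m-b+1$, then the quotient is Cohen–Macaulay.

Put $z'=z-y^3$ and $q=u^2-y^{10}$. The minors are
$$f_1=xu-zz',\qquad f_2=xv-z'q,\qquad f_3=zv-uq,$$
of degrees $6$, $13$ and $15$. They satisfy
$$qf_1-zf_2+xf_3=0,\qquad vf_1-uf_2+z'f_3=0.$$

**The singularity is isolated.** A nonzero point of $X$ with $x=v=0$ satisfies $zz'=z'q=uq=0$. Hence $y\ne0$, and either $z'=0$ or $z=q=0$. So the following four cases cover $X\setminus\{0\}$. In each, the relations above show that the two listed minors generate $I$ locally.

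| Case | Generators | Variables | Jacobian determinant |
|---|---|---|---|
| $x\ne0$ | $f_1,f_2$ | $u,v$ | $x^2$ |
| $v\ne0$ | $f_2,f_3$ | $x,z$ | $v^2$ |
| $x=v=z'=0$ | $f_1,f_3$ | $z,v$ | $-y^6$ |
| $x=v=z=q=0$ | $f_1,f_2$ | $z,u$ | $2uy^6$ |

All four determinants are nonzero; in the last case $u^2=y^{10}\ne0$. So $X\setminus\{0\}$ is smooth of dimension three. Thus $A$ is Cohen–Macaulay by [EN], and normal by Serre's criterion.

**A negative derivation.** Define $Dx=Dy=0$ and
$$Dz=x^2,\qquad Du=x(z+z'),\qquad Dv=xq+2uz'(z+z').$$
Direct computation gives
$$Df_1=Df_2=0,\qquad Df_3=xf_2-2u(z+z')f_1.$$
So $D$ induces a derivation of $A$ of degree $-1$ preserving $\mathfrak m$. It is nonzero because $x^2\notin I$.

**Derivations of degree zero.** Let $\theta$ be a degree-zero derivation of $P$ preserving $I$. After subtracting a multiple of $E$, we may assume $\theta y\in\mathbb Cx$. Let $\alpha$ be the coefficient of $u$ in $\theta u$, and $\beta$ the coefficient of $v$ in $\theta v$.

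For degree reasons, $\theta f_1=\kappa f_1$ with $\kappa\in\mathbb C$. Comparing the terms containing $u$ gives $\theta x=(\kappa-\alpha)x$. Write $\theta z\equiv\gamma z+\eta y^3 \pmod x$. Reducing $\theta f_1=\kappa f_1$ modulo $x$ gives
$$(\gamma z+\eta y^3)(2z-y^3)=\kappa z(z-y^3).$$
Thus $\eta=0$ and $2\gamma=\kappa=\gamma$, so $\gamma=\kappa=0$.

It follows that $\theta$ descends to $P/(x,z)=\mathbb C[y,u,v]$. There it kills $y$ and preserves the image $(y^3q,uq)$ of $I$. Looking in degree 13, we see that $\theta q=2u\,\theta u$ is a scalar multiple of $q$ in this ring. Since $u\nmid q$, we get $\theta q=\theta u=0$ there. Hence $\alpha=0$ and $\theta x=0$.

Finally, $\theta f_2=\kappa'f_2+gf_1$ with $\kappa'\in\mathbb C$ and $\deg g=7$. Reduction modulo $(x,z)$ gives $\kappa'=0$. The product $gf_1$ does not involve $v$, while $xv$ has coefficient $\beta$ in $\theta f_2$. So $\beta=0$.

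On $\mathfrak m/\mathfrak m^2$, therefore, $\theta$ kills $x,z,u,v$ and maps $y$ into $\mathbb Cx$. It is nilpotent, and Lemma 1 applies. ∎

## 6. Proof of Theorem E

Fix $b\ge3$. Put $a=3b$, $h=4b$ and $H=\operatorname{Hom}(\mathbb C^b,\mathbb C^a)$.

### A general space of matrices

Call a subspace $U\subset H$ *generating* if $Ue=\mathbb C^a$ for every nonzero $e\in\mathbb C^b$. Equivalently, $U^\perp\subset H^*$ contains no tensor of rank one. The cone of such tensors has dimension $a+b-1=h-1$, so a general subspace of dimension $h-1$ is generating. Also, the matrices of rank at most $b-2$ form a cone of codimension $2(a-b+2)>h$.

Hence a general $h$-dimensional subspace $V\subset H$ has the following two properties.

- **(i)** A general hyperplane of $V$ is generating.
- **(ii)** Every nonzero element of $V$ has rank at least $b-1$.

For such a $V$, evaluation gives an exact sequence of vector bundles on $\mathbb P^{b-1}$:
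$$0\to\mathcal K\to V\otimes\mathcal O\to\mathbb C^a\otimes\mathcal O(1)\to0.$$
The fibres $\mathcal K_{[e]}=\{v\in V:ve=0\}$ have dimension $b$. A map $V\otimes\mathcal O\to\mathcal O(1)$ that kills $\mathcal K$ factors through a map $\mathbb C^a\otimes\mathcal O(1)\to\mathcal O(1)$, which is constant. Equivalently,
$$\ker(V\otimes\mathbb C^b\to\mathbb C^a)\ \text{ is spanned by the tensors }v\otimes e\text{ with }ve=0.\tag{6}$$

Let $Z=\{v\in V:\operatorname{rank}v<b\}$. By (ii), the map $[v]\mapsto[\ker v]$ identifies $\mathbb P(Z)$ with the projective bundle of lines in $\mathcal K$ over $\mathbb P^{b-1}$.

**Lemma 2.** *One can choose $V$ satisfying (i) and (ii) such that every linear $\mathbb C^*$-action on $V$ preserving $Z$ is scalar.*

*Proof.* Such an action induces one on $\mathbb P(Z)$. Blanchard's lemma [BSU, Prop. 4.2.1] says that an action of a connected algebraic group descends along any proper morphism $f$ with $f_*\mathcal O=\mathcal O$. So the action descends to $\mathbb P^{b-1}$. Lift it to $\mathbb C^b$. By (6), it induces an action on $\mathbb C^a$ for which evaluation is equivariant.

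After choosing a basis of $V$, evaluation is a tensor in $\mathcal T=\operatorname{Hom}(\mathbb C^h\otimes\mathbb C^b,\mathbb C^a)$. We have shown that it is fixed by a one-parameter subgroup $\gamma$ of $G=GL_h\times GL_b\times GL_a$ extending the given action. There are countably many conjugacy classes of one-parameter subgroups. It therefore suffices to prove that $G\cdot\mathcal T^\gamma$ is not dense in $\mathcal T$ unless $\gamma$ is central; a very general tensor then gives the required $V$.

We use the trace argument of Andreev, Vinberg and Elashvili [AVE]. Suppose $G\cdot\mathcal T^\gamma$ is dense. By generic smoothness, there is $T\in\mathcal T^\gamma$ for which the $\gamma$-equivariant map
$$\operatorname{Lie}G\to\mathcal T/\mathcal T^\gamma,\qquad \xi\mapsto\xi T,$$
is surjective. So the sum of the squared weights of $\gamma$ on $\mathcal T$ is at most the corresponding sum on $\operatorname{Lie}G$. Let $Q_h,Q_b,Q_a$ be the variances of the weights of $\gamma$ on $\mathbb C^h,\mathbb C^b,\mathbb C^a$. We obtain
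$$hba\,(Q_h+Q_b+Q_a)\le2h^2Q_h+2b^2Q_b+2a^2Q_a.$$
Since $hba=12b^3>32b^2=2h^2$ and $h>a>b$, all three variances vanish. Thus $\gamma$ is central. ∎

Fix such a $V$. For $C\in\operatorname{End}(\mathbb C^a)$, consider the map $v\mapsto Cv \bmod V$. These maps form a subspace of $\operatorname{Hom}(V,H/V)$ of dimension at most $9b^2$. The whole space has dimension $4b(3b^2-4b)>9b^2$ and is spanned by maps of rank one. So for general $\ell\in V^*$ and $N\in H$ we have:

- **(iii)** $\ker\ell$ is generating.
- **(iv)** No $C$ satisfies $Cv\equiv\ell(v)N\pmod V$ for all $v\in V$.

### The singularity

Let
$$\mathbb A=\{(\phi,\psi,s)\in V\times V\times\mathbb C:\ \ell(\psi)=s^2\}\cong\mathbb C^{8b},$$
where $\phi,\psi,s$ have weights $3,2,1$. Let $P$ be its coordinate ring, and let $I$ be generated by the maximal minors of the $2a\times b$ matrix
$$\Phi=\begin{pmatrix}\phi+s^3N\\ \psi\end{pmatrix}.$$
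These minors have degrees between $2b$ and $3b$, and they lie in $\mathfrak m^b$. Since $\dim Z=2b-1<h$, the minors of $\psi$ are not all zero, so the least degree is $2b$. For the same reason, the minors of $\Phi$ do not all vanish on $\{\psi=0,\ s=0\}$. Hence the order is exactly $b$.

By (iii), the incidence scheme
$$\widetilde X=\{\Phi e=0\}\subset\mathbb P^{b-1}\times\mathbb A$$
is an affine bundle over $\mathbb P^{b-1}\times\mathbb C_s$ with fibres of dimension $b+(b-1)$. It is therefore smooth of dimension $3b-1$.

At a nonzero point of $\mathbb A$, either $\psi\ne0$, or $s=0$ and $\phi\ne0$. By (ii), some $(b-1)$-minor of $\Phi$ is invertible near that point. Row and column operations then show that $\widetilde X\to X$ is an isomorphism of schemes over $X\setminus\{0\}$.

So $X$ has an isolated singularity and codimension $5b+1=2a-b+1$. It is Cohen–Macaulay by [EN], and hence normal.

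The flow $\phi\mapsto\phi+\tau\psi$ acts on $\Phi$ by row operations. Its generator is a derivation of $A$ of degree $-1$ preserving $\mathfrak m$. It is nonzero because $I$ is generated in degrees at least 6.

### Every regrading has a negative derivation

We show that every $\mathbb C^*$-action on $A$ by graded automorphisms is a power of the grading action. The grading torus is then a central maximal torus of the linear algebraic group of graded automorphisms. The Lie algebra of this group consists of the degree-zero derivations. By Jordan decomposition, the hypothesis of Lemma 1 follows.

Such an action lifts to $P$, since $P$ and $A$ agree in degrees at most 3. After composing with a power of the grading action, we may assume that it fixes $s$. We must show that it is then trivial.

The degree-two part $P_2$ consists of the linear functions of $\psi\in V$. So $\mathbb C^*$ acts linearly on $V$, and $\psi:\mathbb A\to V$ is equivariant. Because $V$ is generating, every pair $(\psi,s)$ with $\psi\in Z$ and $\ell(\psi)=s^2$ lifts to a point of $X$. Thus $\psi(X)=Z$, and Lemma 2 shows that the action on $P_2$ is scalar. It fixes $s^2$, so it is trivial on $P_2$.

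Next, $P_3$ is the direct sum of $sP_2$ and the linear functions of $\phi$. By complete reducibility, there is a linear map $L:V\to V$ such that the action is linear in the coordinate
$$\phi'=\phi-sL(\psi).$$
It preserves $X\cap\{\psi=0,\ s=0\}=Z$. By Lemma 2, an element $c\in\mathbb C^*$ acts by $\phi'\mapsto c^\beta\phi'$ for some integer $\beta$.

Suppose $\beta\ne0$. Since $X$ is closed, it contains the point with coordinates $\phi'=0$, $\psi$, $s$ whenever $\psi\in Z$ and $\ell(\psi)=s^2$. At that point the upper block of $\Phi$ is $s\,(L(\psi)+\ell(\psi)N)$. If $\ell(\psi)\ne0$, then $s\ne0$ and $\ker\psi$ is a line, so
$$\psi e=0\ \Longrightarrow\ \bigl(L(\psi)+\ell(\psi)N\bigr)e=0.$$
By (iii), $\ell$ is nonzero on every fibre of $\mathcal K$. By density, the implication holds for all $\psi\in V$.

By (6), there is then a matrix $C$ with $L(v)+\ell(v)N=Cv$ for all $v\in V$. This contradicts (iv). Hence $\beta=0$ and the action is trivial. Lemma 1 completes the proof. ∎
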